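# Exact spatial moduli for nonlinear L-Kuramoto–Sivashinsky and time-fractional SPDEs, and a Bramson correction in dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allouba and Xiao found the spatial moduli of continuity of two classes of Gaussian SPDEs in dimensions one and three, up to unspecified constants, and left dimension two open. We determine the uniform and local moduli in all three dimensions, with explicit constants and for nonlinear multiplicative noise. For time derivatives of order β < 1/2 the constant depends on the whole past of the solution, while at β = 1/2 it depends only on the present value. We prove nowhere differentiability in dimension two. For additive noise in that dimension, we also determine the rescaled uniform modulus up to a tight error.

## 1. Introduction

### 1.1 Setting

Let $d\in\{1,2,3\}$ and let $\dot W$ be space-time white noise. We consider

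$$\partial_tU=-\tfrac\varepsilon8(\Delta+2\vartheta)^2U+a(U)\dot W,\qquad \varepsilon>0,\ \vartheta\in\mathbb R,\tag{KS}$$

$${}^C\partial_t^\beta U=\tfrac12\Delta U+I_t^{1-\beta}[a(U)\dot W],\qquad 0<\beta\le\tfrac12 .\tag{F}$$

Their kernels $K_s$ have Fourier transforms $k_s(\xi)=\int e^{-i\xi\cdot x}K_s(x)dx$ equal to

$$e^{-\varepsilon s(|\xi|^2-2\vartheta)^2/8}\qquad\text{and}\qquad E_\beta(-s^\beta|\xi|^2/2)$$

respectively, where $E_\beta$ is the Mittag-Leffler function. Fix $t>0$ and put

$$I[\sigma](x)=\int_0^t\!\!\int_{\mathbb R^d}K_{t-s}(x-y)\sigma(s,y)\,W(ds\,dy).$$

A mild solution satisfies $U(t,\cdot)=K_t*u_0+I[a(U)]$. We treat every field of the following form.

**(H)** $u=f_0+I[\sigma]$, where $f_0\in C^2(\mathbb R^d)$, $\sigma$ is adapted and continuous on $[0,t]\times\mathbb R^d$, and $\sup_{s,y}\mathbb E|\sigma(s,y)|^q<\infty$ for all $q\geq1$.

For Lipschitz $a$ and $u_0\in C_b^2$, the standard existence and continuity theory gives (H) with $u=U(t,\cdot)$ and $\sigma=a(U)$; see [2, 3, 4].

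Throughout, $L=\log(1/r)$, and

$$M_Q(f,r)=\sup\{|f(x)-f(y)|:x,y\in Q,\ |x-y|\le r\}.$$

We write $Df=f'$ if $d=1$, and $Df=f$ if $d=2,3$. Rectangles are compact with nonempty interior.

### 1.2 Previous results

Allouba and Xiao [1] asked about the regularity of the nonlinear equations and treated the case $a\equiv1$. For $d=1,3$ they obtained the exact uniform and local moduli of $Du$, with unspecified constants. For $d=2$ they obtained only upper bounds:

| equation | uniform bound | local bound |
|---|---|---|
| (KS), or (F) with $\beta<1/2$ | $rL$ | $r\sqrt{L\log L}$ |
| (F) with $\beta=1/2$ | $rL^{3/2}$ | $rL\sqrt{\log L}$ |

For (KS) they expected both bounds to be exact, and conjectured nowhere differentiability.

The Gaussian theory was extended in [5, 6, 7], and Gaussian moduli of non-differentiability were studied in [7, 8]. Chen, Lee and Xia [7] list the exact uniform modulus at Hölder index one, which includes $d=2$ here, as unsolved.

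The closest result is due to Lee and Zhang [9]. They give a general Gaussian criterion for exact moduli and settle an index-one case, a linear one-dimensional fractional heat equation. They obtain the orders $rL$ and $r\sqrt{L\log\log L}$, with unspecified constants.

For nonlinear heat equations, exact moduli have been obtained by local linearization, which freezes the noise coefficient at the observation point [10, 11, 12].

### 1.3 Results

Define $p\in\{0,1\}$ and a finite measure $\nu$ on $[0,t]$, of total mass $\bar\nu$, as follows.

| equation | $p$ | $\nu$ |
|---|---|---|
| (KS) | $0$ | $(4/\varepsilon)\,\delta_t$ |
| (F), $\beta<1/2$ | $0$ | $4\,\Gamma(1-\beta)^{-2}(t-s)^{-2\beta}ds$ |
| (F), $\beta=1/2$ | $1$ | $(16/\pi)\,\delta_t$ |

Put $\Theta(x)=\big(\int\sigma(s,x)^2\,\nu(ds)\big)^{1/2}$, and

$$v(r)=\begin{cases}rL^p,&d=1,\\ r^2L^{p+1}/(4\pi(p+1)),&d=2,\\ rL^p/(4\pi),&d=3,\end{cases}\qquad \lambda(r)=\begin{cases}\log L,&d=1,3,\\ \log\log L,&d=2.\end{cases}$$

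**Theorem 1.** *Assume (H). Then $Du$ has a continuous version, and the following hold.*

*(a) Almost surely, for every rectangle $Q$,*
$$\lim_{r\to0}\frac{M_Q(Du,r)}{\sqrt{2d\,v(r)L}}=\max_Q\Theta .$$

*(b) For every $x$, almost surely,*
$$\limsup_{r\to0}\frac{\sup_{|h|\le r}|Du(x+h)-Du(x)|}{\sqrt{2v(r)\lambda(r)}}=\Theta(x).$$

*(c) There is $c_d>0$ such that almost surely, for all $x$ simultaneously,*
$$\limsup_{r\to0}\ \inf_{A\text{ affine}}\frac{\sup_{|h|\le r}|u(x+h)-A(h)|}{r^{2-d/2}L^{p/2}}\ge c_d\,\Theta(x).$$

**Theorem 2.** *Let $d=2$, $\sigma\equiv1$ and $\kappa^2=\bar\nu/(4\pi(p+1))$. For every rectangle $Q$, as $r\to0$,*

$$\frac{M_Q(u,r)}{\kappa r}=\begin{cases}2L-\tfrac12\log L+O_{\mathbb P}(1),&p=0,\\[2pt] 2L^{3/2}+O_{\mathbb P}(\sqrt L),&p=1.\end{cases}$$

Here $O_{\mathbb P}(g)$ means $g$ times a tight family of random variables.

**What is new.**

1. Theorem 1 extends the spatial theorems of [1] (Theorems 1.2, 1.5 and 1.6) to multiplicative noise and identifies every constant.
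2. It settles $d=2$. The uniform bounds of [1] are exact, but the local bounds are not: those limits are zero. By (c), $u$ is differentiable at no point where $\Theta>0$. For $\beta=1/2$ it is not even pointwise Lipschitz at any such point.
3. For $\beta<1/2$, the constant $\Theta(x)^2$ is a weighted integral of $a(U(s,x))^2$ over all $s<t$. Freezing the coefficient at $(t,x)$ therefore gives the wrong constant in general. We use a different transfer argument.
4. Theorem 2 goes beyond the leading-order results of [1, 9] even in the Gaussian setting. It is not covered by the theorems on scalar log-correlated fields [13, 14]. For a fixed direction of increment those suggest the correction $-\frac34\log L$, and optimizing over directions changes it to $-\frac12\log L$.

The last effect is the one found by Mallein [15] for multidimensional branching Brownian motion. We also use Bramson's barrier method [16], tree comparisons in the style of [13, 17, 18], and a scale decomposition as in [14]. Temporal moduli are not treated here.

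We use Gaussian concentration and the Sudakov–Fernique inequality [19, Chapter 2]. The latter says that if two Gaussian families have equal means and $\mathbb E(X_i-X_j)^2\le\mathbb E(\tilde X_i-\tilde X_j)^2$ for all $i,j$, then $\mathbb E\sup X\le\mathbb E\sup\tilde X$.

## 2. The kernels

For a left-continuous step function $c$ on $(0,t]$, let
$$F_c(\xi)=\int_0^tc(s)^2k_{t-s}(\xi)^2ds .$$

**Lemma 3.**

1. *As $|\xi|\to\infty$, $|\xi|^4(\log|\xi|)^{-p}F_c(\xi)\to\int c^2d\nu$.*
2. *For some $c_0\in\mathbb R$ and $\eta>0$, $|\xi|^4F_1(\xi)=\bar\nu\big((\log|\xi|)^p+pc_0\big)+O(|\xi|^{-\eta})$.*
3. *For all $\rho>0$ and all multi-indices $\alpha$, $\sup_{0<s\le t}\int_{|y|>\rho}|\partial^\alpha K_s(y)|^2dy<\infty$.*

*Proof.* For (KS), $F_1=4(1-e^{-\varepsilon tP/4})/(\varepsilon P)$ with $P=(|\xi|^2-2\vartheta)^2$. Also $\int_\delta^tk_s^2ds$ decays exponentially for each $\delta>0$. This gives 1 and 2.

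For (F) we use the standard facts that $E_\beta(-x)$ is completely monotone and that
$$E_\beta(-x)=\frac1{\Gamma(1-\beta)x}+O(x^{-2}),\qquad x\to\infty.$$
Hence $|x^2E_\beta(-x)^2-\Gamma(1-\beta)^{-2}|\le Cx^{-\eta}$ for all $x>0$ and $0<\eta\le1$. If $\beta<1/2$, choose $\eta$ with $(2+\eta)\beta<1$ and integrate in $s$ to get 1 and 2. If $\beta=1/2$, a substitution gives
$$|\xi|^4F_1(\xi)=8\int_0^{\sqrt t|\xi|^2/2}xE_{1/2}(-x)^2dx=\frac{16}\pi\log|\xi|+\text{const}+O(|\xi|^{-2}),$$
while $\int_\delta^tk_s^2ds=O(|\xi|^{-4})$. This again gives 1 and 2.

In all cases $k_s=g(\tau P)$, where $\tau=\tau(s)>0$ is bounded, $P\ge0$ is an elliptic polynomial, and $|g^{(j)}(x)|\le C_j(1+x)^{-j}$ on $[0,\infty)$. The last bound follows from complete monotonicity and smoothness at $0$. By the chain rule, $|\partial^\gamma k_s(\xi)|\le C_\gamma(1+|\xi|)^{-|\gamma|}$ uniformly in $s$. So $y^\gamma\partial^\alpha K_s(y)$ is uniformly bounded when $|\gamma|>|\alpha|+d$, which gives 3. ∎

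Call $F\ge0$ *admissible with amplitude* $\theta\geq 0$ if it is bounded and radial and $|\xi|^4(\log|\xi|)^{-p}F(\xi)\to\theta^2$. Let $Y_F$ be the centered stationary Gaussian field with covariance $(2\pi)^{-d}\int e^{i\xi\cdot x}F(\xi)d\xi$. We call $F$ its spectral density.

A field $Y$ with $DY$ continuous is *$F$-dominated* if
$$\mathbb E\exp\Big(\sum a_iY(x_i)\Big)\le\mathbb E\exp\Big(\sum a_iY_F(x_i)\Big)$$
for all finite linear combinations. By Fatou's lemma, this bound extends to combinations of values of $DY$ and to integrals against test functions.

Let $\sigma$ be predictable with uniformly bounded moments of every order. We need three facts.

**(I1)** $DI[\sigma]$ has a continuous version. For $d=1$ we have $\int\xi^2F_1<\infty$, so stochastic Fubini identifies the derivative as the integral against $K'$. The Burkholder and Minkowski inequalities bound the $L^q$ norms of the increments of $DI[\sigma]$ by $C_q$ times the $L^2$ norms for $\sigma\equiv1$. These are $O(|h|^{1/3})$ by Lemma 3, so Kolmogorov's criterion applies.

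**(I2)** If $\sigma$ vanishes for $y$ in a deterministic open set, then $I[\sigma]$ is smooth there. Indeed, by Lemma 3(3) all mean-square derivatives exist there and have locally bounded second moments, so Sobolev embedding applies.

**(I3)** If $|\sigma|\le\delta$, then $I[\sigma]$ is $\delta^2F_1$-dominated. Indeed, $\sum a_iI[\sigma](x_i)$ is the terminal value of a continuous martingale whose bracket is at most $\delta^2\operatorname{Var}\sum a_iY_{F_1}(x_i)$.

## 3. Gaussian and dominated fields

Fix $\varphi\in C_c^\infty(\{1/2<|y|<1\})$ with $\|\varphi\|_2=1$. Put $\varphi_{k,z}(y)=2^{kd/2}\varphi(2^k(y-z))$ and $\Gamma_n=4^{-n}\mathbb Z^d$. The following are seminorms in $f$:

$$\mathcal A_r(f,Q)=\frac{M_Q(Df,r)}{\sqrt{2d\,v(r)L}},\qquad \mathcal B_r(f,x)=\frac{\sup_{|h|\le r}|Df(x+h)-Df(x)|}{\sqrt{2v(r)\lambda(r)}},$$

$$\mathcal S_n(f,z)=\Big(n^{-1-p}\sum_{k=n+1}^{2n}\langle f,\Delta\varphi_{k,z}\rangle^2\Big)^{1/2}.$$

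All three tend to zero locally uniformly where $f$ is $C^2$.

**Proposition 4.** *Let $F$ be admissible with amplitude $\theta$. Fix a cube $Q$ and a point $x$. If $Y$ is $F$-dominated, then almost surely*
$$\limsup_{r\to0}\mathcal A_r(Y,Q)\le\theta,\quad \limsup_{r\to0}\mathcal B_r(Y,x)\le\theta,\quad \limsup_{n}\max_{z\in\Gamma_n\cap Q}\mathcal S_n(Y,z)\le7\theta .$$
*If $Y=Y_F$, then also almost surely*
$$\liminf_{r\to0}\mathcal A_r(Y,Q)\ge\theta,\quad \limsup_{r\to0}\mathcal B_r(Y,x)\ge\theta,\quad \liminf_{n}\min_{z\in\Gamma_n\cap Q}\mathcal S_n(Y,z)\ge\frac\theta{300}.$$

*Proof.* The case $\theta=0$ follows by enlarging $F$ to $F+\delta F_1$ and letting $\delta\to0$. So assume $\theta=1$, and take $x=0$.

**Step 1: variances and correlations.** Let $\tilde F=\xi^2F$ if $d=1$, and $\tilde F=F$ otherwise. An increment of $DY_F$ of length $r$ has variance
$$V(r)=(2\pi)^{-d}\int|e^{ir\xi_1}-1|^2\tilde F(\xi)\,d\xi .$$
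Let $\pi_r$ be the probability measure proportional to this integrand.

For $d=1,3$, substitute $\zeta=r\xi$ and use $\tilde F(\xi)\le C|\xi|^{-d-1}\log^p(e+|\xi|)$. The integral $(2\pi)^{-d}\int|e^{i\zeta_1}-1|^2|\zeta|^{-d-1}d\zeta$ equals $1$ for $d=1$ and $1/(4\pi)$ for $d=3$. Dominated convergence gives $V\sim v$. It also shows that the law of $r\xi$ under $\pi_r$ converges in total variation to a law with a density.

For $d=2$, the region $|\xi|>1/r$ contributes $O(r^2L^p)$. On its complement, replacing $|e^{ir\xi_1}-1|^2$ by $r^2\xi_1^2$ costs $O(r^2L^p)$. Polar coordinates then give $V\sim v$. In the coordinates $\xi=e^{aL}(\cos\phi,\sin\phi)$, the measure $\pi_r$ converges in total variation to
$$(p+1)a^p\mathbf 1_{[0,1]}(a)\,da\ \pi^{-1}\cos^2\phi\,d\phi .$$

Put $N_r(y)=(DY_F(y+re_1)-DY_F(y))/\sqrt{V(r)}$. Its covariance is the Fourier transform of $\pi_r$. For fixed $\alpha\in(0,1)$,
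$$\sup_{|y-y'|\ge r^\alpha/2}\mathbb E\,N_r(y)N_r(y')\le\alpha+o(1).\tag{1}$$
For $d=1,3$ this follows from the Riemann–Lebesgue lemma. For $d=2$, the region $a\le\alpha$ has limiting mass at most $\alpha$. For each $a>\alpha$ the angular integral tends to zero uniformly, because $|\xi||y-y'|\to\infty$.

Next, let $r_n=b^{-n}$ for $d=1,3$, and $r_n=\exp(-b^n)$ for $d=2$. Given $\delta>0$, for $b$ and $n_0$ large,
$$|\mathbb E\,N_{r_n}(0)N_{r_m}(0)|\le\delta\qquad(m>n\ge n_0).\tag{2}$$
Indeed, by the limits above, some ball has $\pi_{r_n}$-mass at least $1-\delta^2/4$ and $\pi_{r_m}$-mass at most $\delta^2/4$. Apply Cauchy–Schwarz on this ball and on its complement.

**Step 2: upper bound for $\mathcal A$.** Let $\gamma=1$ if $d=2$, and $\gamma=1/2$ otherwise. By Kolmogorov's criterion, $DY$ is locally Hölder of every order below $\gamma$. Fix $\eta>0$. Moving the endpoints of an increment to the lattice $r^{1+\eta}\mathbb Z^d$ changes it by $o(r^\gamma)$, which is negligible.

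This leaves $O(r^{-d(1+2\eta)})$ pairs, at distance at most $(1+o(1))r$. For small $r$, each of these increments exceeds $\sqrt{2d(1+4\eta)v(r)L}$ in absolute value with probability at most $2r^{d(1+3\eta)}$. Apply Borel–Cantelli along $r=q^{-n}$, interpolate by monotonicity, and let $q\downarrow1$ and $\eta\downarrow0$.

**Step 3: lower bound for $\mathcal A$.** We may take $Q=[0,l]^d$ with $l\le1$. Fix an integer $J\ge2$, and put $\rho=r^{1/J}$ and $N=\lfloor l/(4\rho)\rfloor$. Consider the points
$$y=\sum_{j=1}^{J-1}\rho^ji_j,\qquad i_j\in\{0,\dots,N-1\}^d .$$
For small $r$, both $y$ and $y+re_1$ lie in $Q$. If the digits of $y,y'$ first differ at place $j$, then $|y-y'|\ge\rho^j/2$. By (1),
$$\mathbb E(N_r(y)-N_r(y'))^2\ge 2(J-j)/J-o(1).$$
The main term is the squared increment of the tree field $J^{-1/2}\sum_{j<J}g_{i_1\dots i_j}$, where the $g$'s are independent standard normals. Choose the largest $g$ successively at each level. Sudakov–Fernique then gives
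$$\mathbb E\max_yN_r(y)\ge(1-o(1))\frac{J-1}{\sqrt J}\sqrt{2d\log N}=(1-1/J-o(1))\sqrt{2dL}.$$
The maximum falls $\eta\sqrt L$ below its mean with probability at most $r^{\eta^2/2}$. Conclude along $r=q^{-n}$ as in Step 2, and let $J\to\infty$.

**Step 4: upper bound for $\mathcal B$.** We use a standard chaining bound. Let $\Xi$ be continuous on a subset of $[-1,1]^3$, and suppose that for all real $s$,
$$\mathbb Ee^{s\Xi(\tau)}\le e^{s^2(1+\eta)/2},\qquad \mathbb Ee^{s(\Xi(\tau)-\Xi(\tau'))}\le e^{Cs^2|\tau-\tau'|^{1/2}} .$$
Then
$$\mathbb P(\sup|\Xi|>z)\le C'e^{-z^2/(2+4\eta)},\tag{3}$$
where $C'$ depends only on $C$ and $\eta$. To see this, take a union bound over a fine finite net. By Dudley's tail bound, the remaining oscillation is subgaussian with an arbitrarily small parameter.

For $d=1,3$ and small $r$, (3) applies to $\Xi(\tau)=(DY(r\tau)-DY(0))/\sqrt{v(r)}$, $|\tau|\le1$. Borel–Cantelli along $r=q^{-n}$, followed by $q\downarrow1$ and $\eta\downarrow0$, gives the claim.

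For $d=2$, put
$$\Xi(\omega,a)=\frac{r}{\sqrt{v(r)}}\cdot\frac{Y(r^a\omega)-Y(0)}{r^a},\qquad|\omega|=1,\quad \tfrac12\le a\le1 .$$
By domination, it suffices to check the variance conditions for $Y_F$. The variance of $\Xi$ is at most $1+o(1)$. The estimate $V\sim v$ bounds the variance of an increment in $\omega$ by $C|\omega-\omega'|$.

For increments in $a$, let $g_\rho(\xi)=(e^{i\rho\omega\cdot\xi}-1)/\rho$. Take $r\le\rho'<\rho\le\sqrt r$ and put $\ell=\log(\rho/\rho')$. From $|g_\rho|\le\min(|\xi|,2/\rho)$ and $|\partial_\rho g_\rho|\le C\min(|\xi|^2,|\xi|/\rho)$ we get
$$|g_\rho-g_{\rho'}|\le C\begin{cases}\min(\rho|\xi|^2,\ |\xi|,\ 1/\rho'),&\ell\ge1,\\ \sqrt\ell\,\min(\rho|\xi|^2,\ \sqrt{|\xi|/\rho}),&\ell<1.\end{cases}$$
In both cases $\int|g_\rho-g_{\rho'}|^2F\le CL^p\ell$. So an increment in $a$ has variance at most $C|a-a'|$, and (3) applies.

Use Borel–Cantelli along $L=q^n$ with $1<q<2$. On the annulus $e^{-q^n}\le|h|\le e^{-q^{n-1}}$ we have $\lambda(|h|)\sim\log n$, and $v(|h|)/|h|^2$ varies by a factor at most $q^{p+1}$. Letting $q\downarrow1$ and $\eta\downarrow0$ gives
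$$\limsup_{h\to0}\frac{|Y(h)-Y(0)|}{\sqrt{2v(|h|)\lambda(|h|)}}\le1 .$$
This suffices, because $v\lambda$ is increasing near $0$.

**Step 5: lower bound for $\mathcal B$.** By (2), Sudakov–Fernique and concentration,
$$\max_{N<n\le2N}N_{r_n}(0)\ge(\sqrt{1-\delta}-\eta)\sqrt{2\log N}$$
with probability tending to one. Hence, almost surely, this holds for infinitely many $N$. Since $\lambda(r_n)\sim\log n$, the claim follows.

**Step 6: bounds for $\mathcal S$.** For a unit vector $(a_k)_{n<k\le2n}$, put $g=\sum a_k\varphi_{k,z}$. The summands have disjoint supports, so
$$\|g\|_2=1,\qquad\|\nabla g\|_2\le C4^n,\qquad\|\hat g\|_\infty\le C2^{-nd/2}.$$
The probability measure $(2\pi)^{-d}|\hat g|^2d\xi$ therefore gives mass $O(2^{-nd/2})$ to $\{|\xi|\le2^{n/2}\}$. By Jensen's inequality, it gives $\log(e+|\xi|)$ a mean at most $n\log4+C$. Since
$$\operatorname{Var}\langle Y_F,\Delta g\rangle=(2\pi)^{-d}\int|\xi|^4F|\hat g|^2,$$
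this variance lies in $[n^p/4,\,2n^p]$ for large $n$, uniformly in $(a_k)$ and $z$.

Let $Z=n^{-p/2}(\langle Y,\Delta\varphi_{k,z}\rangle)_{n<k\le2n}$, so that $\mathcal S_n=|Z|/\sqrt n$. For dominated $Y$ we have $\mathbb Ee^{a\cdot Z}\le e^{|a|^2}$ for all $a\in\mathbb R^n$. With $G$ an independent standard normal vector,
$$\mathbb Ee^{|Z|^2/8}=\mathbb Ee^{G\cdot Z/2}\le\mathbb Ee^{|G|^2/4}=2^{n/2}.$$
Hence $\mathbb P(\mathcal S_n>7)\le(\sqrt2\,e^{-49/8})^n$.

For $Y=Y_F$, the density of $Z$ is at most $(2/\pi)^{n/2}$. A ball of radius $c\sqrt n$ has volume at most $(2\pi ec^2)^{n/2}$. Hence $\mathbb P(\mathcal S_n<1/300)\le(\sqrt e/150)^n$.

Both bounds remain summable after multiplication by $|\Gamma_n\cap Q|\le C\,64^n$. Borel–Cantelli completes the proof. ∎

## 4. Proof of Theorem 1

We approximate the whole history of $\sigma$ near a point by a step function with countably many possible values. An almost sure Gaussian statement holds for all these values at once. So no independence between the coefficient and the noise is needed.

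Fix a cube $Q$ with rational vertices and center $z_0$, and let $Q'$ be the concentric cube three times as large. Fix a rational $\delta>0$ and an integer $J\geq1$, and put $t_j=jt/J$. Define
$$c(s)=\delta\lfloor\sigma(t_j,z_0)/\delta\rfloor\quad\text{for }s\in(t_j,t_{j+1}],$$
$$\rho=\max\big(-2\delta,\min(\sigma-c,2\delta)\big)\mathbf 1_{Q'} .$$
Both are predictable. Let $E$ be the event that $|\sigma-c|\le2\delta$ on $(0,t]\times Q'$. By the local property of stochastic integrals and (I1), almost surely on $E$,
$$u=I[c]+I[\rho]+\Big(f_0+I[(\sigma-c)\mathbf 1_{\mathbb R^d\setminus Q'}]\Big).\tag{4}$$

Put $\eta=2\delta\sqrt{\bar\nu}$. We treat the three terms separately.

- The last term is $C^2$ near $Q$, by (I2).
- The field $I[\rho]$ is dominated with amplitude $\eta$, by (I3).
- We have $I[c]=\sum_jc(t_{j+1})I[\mathbf 1_{(t_j,t_{j+1}]}]$. For each deterministic coefficient vector in $(\delta\mathbb Z)^J$, this sum has the law of $Y_{F_c}$. Its amplitude is $\|c\|_{L^2(\nu)}$, by Lemma 3. There are countably many such vectors, so the conclusions of Proposition 4 hold almost surely for the random $c$, with $\theta=\|c\|_{L^2(\nu)}$.

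On $E$ we have $|\Theta(y)-\|c\|_{L^2(\nu)}|\le\eta$ for all $y\in Q$. Apply the triangle inequality to (4). Almost surely on $E$, for every $y\in Q$,

$$\limsup_{r\to0}|\mathcal A_r(u,Q)-\Theta(y)|\le2\eta,\tag{5}$$

$$\liminf_n\min_{z\in\Gamma_n\cap Q}\mathcal S_n(u,z)\ge\Theta(y)/300-8\eta .\tag{6}$$

For a fixed $x\in Q$ we also have, almost surely on $E$,
$$\big|\limsup_{r\to0}\mathcal B_r(u,x)-\Theta(x)\big|\le2\eta.\tag{7}$$

Discard the null sets for all the countably many triples $(Q,\delta,J)$. Fix an outcome, a value of $\delta$ and a bounded region. By uniform continuity of $\sigma$, the event $E$ occurs for all sufficiently small $Q$ in that region and all large $J$.

Part (b) now follows from (7) by letting $\delta\to0$.

For (a), cover a given rectangle by the interiors of finitely many small rational cubes that meet it. For small $r$, any two of its points at distance at most $r$ lie in one of these cubes, so (5) gives the upper bound. Every interior point of the rectangle lies in a small rational cube contained in it. So (5) and the continuity of $\Theta$ give the lower bound.

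For (c), let $x$ be arbitrary and let $z_n$ be a nearest point of $\Gamma_n$. By (6),
$$\liminf_n\mathcal S_n(u,z_n)\ge\Theta(x)/300 .$$
Suppose the limsup in (c) is $\ell<\infty$. For $n<k\le2n$, the function $\Delta\varphi_{k,z_n}$ annihilates affine functions, is supported in the ball $B(x,2^{1-k})$, and has $L^1$ norm $C2^{k(2-d/2)}$. Therefore
$$|\langle u,\Delta\varphi_{k,z_n}\rangle|\le C(\ell+o(1))\,n^{p/2}.$$
It follows that $\limsup_n\mathcal S_n(u,z_n)\le C\ell$, with $C$ depending only on $d$. This proves (c). ∎

## 5. Proof of Theorem 2

Put $m(L)=2L-\frac12\log L$ if $p=0$, and $m(L)=2L^{3/2}$ if $p=1$. In both cases $m(L+O(1))=m(L)+O(L^{p/2})$. Throughout, $r$ is small. When a time horizon $n$ is fixed, we write $\hat s=\min(s,n-s)$.

### 5.1 Reduction to a model field

Choose a radial $\chi\in C_c^\infty(B(0,1/2))$ with $\|\partial_1\chi\|_2=1$. Then $R=\chi*\chi$ is radial, is supported in the unit disc, and satisfies $-\nabla^2R(0)=\mathrm{Id}$. Put $w(\ell)=(p+1)\ell^p$. With $\mathcal W$ a white noise on $\mathbb R_+\times\mathbb R^2$, define
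$$Y_s(x)=\int_0^s\!\!\int\sqrt{w(\ell)}\,\chi(e^\ell(x-y))\,\mathcal W(d\ell\,dy),\qquad Y=Y_\infty,\qquad G_s=\nabla Y_s .$$
For finite $s$, the field $Y_s$ is smooth. For each $x$, the process $G_s(x)$ is a standard planar Brownian motion at time $s^{p+1}$.

The normalization of $\chi$ says that $\int_0^\infty\rho^3\hat\chi(\rho)^2d\rho=4\pi$. So the spectral density of $Y$ is
$$\int_0^\infty w(\ell)e^{-4\ell}\hat\chi(e^{-\ell}\xi)^2d\ell=4\pi(p+1)|\xi|^{-4}\big((\log|\xi|)^p+pc_1+O(|\xi|^{-1})\big)$$
for some constant $c_1$. Replacing $Y$ by $b^{-1}Y(b\,\cdot)$ replaces $c_1$ by $c_1-\log b$. Choose $b$ so that this equals the constant $c_0$ of Lemma 3.

Realize $I[1]/\kappa$ and $b^{-1}Y(b\,\cdot)$ by applying the square roots of their spectral densities, as Fourier multipliers, to the same spatial white noise. Their difference has spectral density $O((1+|\xi|)^{-4-\eta})$ for some $\eta>0$. It is therefore $C^1$, and it changes $M_Q(\cdot,r)/r$ by at most a finite random variable independent of $r$.

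It thus suffices to prove, for every rectangle $Q$, that
$$M_Q(Y,r)/r=m(L)+O_{\mathbb P}(L^{p/2}).\tag{8}$$
We write $X(x,h)=(Y(x+rh)-Y(x))/r$ for $|h|\le1$.

### 5.2 Random walk estimates

If $Z\sim N(0,V\,\mathrm{Id}_2)$, then $\mathbb P(|Z|\ge\rho)=e^{-\rho^2/2V}$ for $\rho\ge0$. Hence, for $\mu>0$ and all real $z$,
$$\mathbb P(|Z|\ge\mu V+z)\le e^{-\mu^2V/2-\mu z}.\tag{9}$$

**Lemma 5.** *Let $S$ be a planar random walk from $0$ with $N(0,\tau\,\mathrm{Id})$ steps, where $\tau\in\{\log2,1\}$. For $N\ge1$, $\mu>0$, $a\ge1$ and $|z|\le a$, the probability that*
$$|S_i|\le\mu\tau i+a+3\log(1+\min(i,N-i))\ \text{ for all }i<N,\quad\text{and}\quad|S_N|\ge\mu\tau N+z,$$
*is at most $Ca^6N^{-1}e^{-\mu^2\tau N/2-\mu z}$.*

*Proof.* For a scalar centered Gaussian walk $\zeta$ we use the classical bound
$$\mathbb P\big(\max_{i\le N}\zeta_i\le a\big)\le C(1+a)(1+N)^{-1/2},\qquad a\ge0.$$
The first and the reversed last $\lfloor N/3\rfloor$ steps of an $N$-step Gaussian bridge have joint density at most $\sqrt3$ relative to two independent walks. So the bridge stays below $a\ge1$ with probability at most $Ca^2/N$.

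Put $a_i=a+3\log(1+i)$. Split the event $\{\zeta_i\le a_i\text{ for all }i\le N\}$ according to the time $i$ of the maximum. The reversed path up to time $i$ is nonnegative and ends in $[0,a_i]$, so its bridge stays above $-a_i$. The bridge and the endpoint are independent, so this has probability at most $Ca_i^3(1+i)^{-3/2}$. After time $i$ the walk does not exceed $\zeta_i$. Therefore
$$\mathbb P(\zeta_i\le a_i\text{ for all }i\le N)\le C\sum_{i=0}^N\frac{a_i^3}{(1+i)^{3/2}(1+N-i)^{1/2}}\le\frac{Ca^3}{\sqrt N}.$$
By the density bound again, a bridge stays below $2a+3\log(1+\min(i,N-i))$ with probability at most $Ca^6/N$.

Now condition on $S_N=\rho\omega$ with $|\omega|=1$. Then $\omega\cdot S_i-i\rho/N$ is a scalar bridge, and on the event in the lemma it stays below the last barrier. Multiply by (9). ∎

We also need an elementary bound. If $T=\tau n$ is large and $\mu=2-(\log T)/(2T)$, then $\mu\in[3/2,2]$ and
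$$e^{2\tau j-\mu^2\tau j/2}\le n^{j/n}\le Cj,\qquad1\le j\le n.\tag{10}$$
The second inequality holds because $(\log x)/x$ decreases for $x\ge3$.

### 5.3 Upper bound in (8)

**Covariances.** Let $k=\min(L,\log_+(1/|x-x'|))$. Then
$$\mathbb E\,X(x,h)X(x',h')=(h\cdot h')\,k^{p+1}+O(L^p).\tag{11}$$
To see this, consider each level $\ell$ separately. A level $\ell>L$ contributes $O(w(\ell)e^{2(L-\ell)})$. A level $\ell\le L$ contributes
$$-w(\ell)\int_0^1\!\!\int_0^1h^{\mathsf T}\nabla^2R\big(e^\ell(x-x'+r(ah-bh'))\big)h'\,da\,db .$$
This equals $w(\ell)(h\cdot h'+O(e^{\ell-k}))$ for $\ell<k$. It is always $O(w(\ell))$, and it vanishes for $k+2<\ell\le L$. Integrating in $\ell$ gives (11).

If $|x-x'|\le2r$ and $\delta=|h-h'|+|x-x'|/r$, then also
$$\mathbb E(X(x,h)-X(x',h'))^2\le L^{p+1}|h-h'|^2+CL^p\delta .\tag{12}$$
Indeed, after rescaling $y$, the level-$\ell$ kernel of $X(x,h)$ is $\sqrt{w(\ell)}$ times
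$$(re^\ell)^{-1}\big[\chi(\cdot+e^\ell(x+rh))-\chi(\cdot+e^\ell x)\big].$$
The $L^2$ distance between two such functions is at most $|h-h'|+C\delta e^{\ell-L}$ for $\ell\le L$. For $\ell>L$ it is at most $C\min(\delta,e^{L-\ell})\le C(\delta e^{L-\ell})^{1/2}$. Squaring and integrating gives (12).

**Comparison field.** By stationarity and isotropy, it suffices to bound $X^*=\sup X(x,h)$, where $x\in[0,1)^2$ and $h$ ranges over a quadrant of the unit disc. In particular $h\cdot h'\ge0$.

Let $\tau=\log2$, $n=\lceil L/\tau\rceil$ and $T=\tau n$. Partition the square into dyadic cells $\mathsf v$ of side $2^{-n}\leq r$, with corners $x_{\mathsf v}$.

- If $p=0$, let $S_{\mathsf v}$ be the branching random walk on the dyadic quadtree with independent $N(0,\tau\,\mathrm{Id}_2)$ steps.
- If $p=1$, let the $S_{\mathsf v}$ be independent $N(0,L^2\,\mathrm{Id}_2)$ vectors.

For $x\in\mathsf v$, put
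$$\tilde X(x,h)=h\cdot S_{\mathsf v}+AL^{p/2}\big(g_{\mathsf v}+\Lambda_{\mathsf v}((x-x_{\mathsf v})/r,h)\big).$$
Here the $g_{\mathsf v}$ are standard normals and the $\Lambda_{\mathsf v}$ are Lévy Brownian fields on $\mathbb R^4$. They are independent of each other and of $S$.

For a large constant $A$, the variances and squared increments of $\tilde X$ dominate those of $X$. For increments within a cell this is (12). The remaining cases follow from (11) and $h\cdot h'\ge0$, with the $g_{\mathsf v}$ absorbing the error term. For $p=0$ we also use that $k\ge\tau j-1$ when two cells have a common ancestor in generation $j$.

Add to both families one index carrying the constant value $m(L)$. Sudakov–Fernique gives
$$\mathbb E(X^*-m(L))_+\le\mathbb E\Big(\max_{\mathsf v}\big(|S_{\mathsf v}|+L^{p/2}\xi_{\mathsf v}\big)-m(L)\Big)_+,\tag{13}$$
where $\xi_{\mathsf v}=A(|g_{\mathsf v}|+\sup_{[-1,1]^4}|\Lambda_{\mathsf v}|)$. The $\xi_{\mathsf v}$ are independent of $S$ and have a fixed law with all exponential moments. We show that the right side of (13) is $O(L^{p/2})$.

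**The case $p=1$.** Use (9) with $V=L^2$ and $\mu=2/\sqrt L$. The maximum exceeds $m(L)+y\sqrt L$ with probability at most
$$4^ne^{-2L-2y}\,\mathbb Ee^{2\xi}\le Ce^{-2y}.$$

**The case $p=0$.** Let $\mu=m(T)/T$, $y\ge1$ and $a_j=y+3\log(1+\hat j)$. Consider a path in the tree whose modulus first exceeds $\mu\tau j+a_j$ at generation $j$. For $i<j$ we have $a_i\le a_j+3\log(1+\min(i,j-i))$. So Lemma 5 applies with $N=j$ and $a=z=a_j$. By (10), the probability that some path crosses the barrier is at most
$$C\sum_{j=1}^na_j^6e^{-\mu a_j}\le C\sum_{j=1}^ne^{-a_j}\le Ce^{-y}.$$
For paths that do not cross, condition on $\xi_{\mathsf v}$ and apply Lemma 5 with $N=n$, $a=y+\xi_{\mathsf v}$ and $z=y-\xi_{\mathsf v}$. The probability that one of them has $|S_{\mathsf v}|+\xi_{\mathsf v}>m(T)+y$ is at most
$$C\,\mathbb E\big[(y+\xi)^6e^{-\mu(y-\xi)}\big]\le Ce^{-y}.$$

Integrating these tails in (13) proves the upper bound in (8).

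### 5.4 Lower bound in (8)

Now let $n=\lfloor L\rfloor$ and $m=m(n)$. For $p=0$ put $\mu=m/n$. With $C_0$ a large constant, define
$$b_j=\begin{cases}\mu j+C_0-\frac12\hat j^{1/8},&p=0,\\ mj^2/n^2+C_0\sqrt n\,(1+\hat j)^{0.55},&p=1.\end{cases}$$
For $x\in e^{-n}\mathbb Z^2\cap[0,1]^2$ and another large constant $C_1$, define
$$A'_x=\{|G_j(x)|\le b_j\text{ for all integers }0\le j<n,\ \ |G_n(x)|\ge m\},$$
$$A_x=A'_x\cap\Big\{\sup_{|h|\le1}X(x,h)\ge m-C_1n^{p/2}\Big\}.$$
We have $\mathbb P(A'_x)\le Ce^{-2n}$. This follows from Lemma 5 and (10) if $p=0$, and from (9) if $p=1$.

**First moment.** We show that $\mathbb P(A_x)\ge ce^{-2n}$. Write $G_s=G_s(x)$. The explicit law of $|G_n|$ gives
$$\mathbb P(m\le|G_n|\le m+n^{p/2})\ge c\,n^{1-p}e^{-2n}.\tag{14}$$
Condition on $G_n=\rho\omega$, with $\rho$ in this range and $|\omega|=1$. Then $G_s=(s/n)^{p+1}\rho\omega+\zeta_s$, where $\zeta$ is a time-changed planar Brownian bridge. We claim that, with conditional probability at least $cn^{p-1}$, the event $A'_x$ holds and
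$$|\zeta_s|\le Cn^{p/2}(1+\hat s)^{0.55}\quad\text{for all }s\in[0,n].\tag{15}$$

Let $B$ be a Brownian bridge from $0$ to $0$ of length $n$, in dimension at most three. A union bound over unit intervals shows that, for large $C$, $|B_s|\le C(1+\hat s)^{0.55}$ for all $s$ with probability at least $9/10$. If $p=1$, then $(\zeta_s)$ has the law of $(\sqrt n\,B_{s^2/n})$, and the claim follows.

If $p=0$, split $\zeta$ into independent components $\zeta^\parallel$ and $\zeta^\perp$, parallel and perpendicular to $\omega$. The event $\{\max\zeta^\parallel<1\}$ has probability $1-e^{-2/n}$. Given this event, $1-\zeta^\parallel$ is a three-dimensional Bessel bridge from $1$ to $1$. It can be written as $|B_s+l_s|$, where $B$ is a three-dimensional bridge as above and $l$ interpolates linearly between two random unit vectors. Thus
$$-|B_s|\le\zeta_s^\parallel\le2-|B_s| .$$
Moreover $\mathbb P(|B_j|\le\hat j^{1/8})\le C\hat j^{-9/8}$, which is summable. So, with probability at least $1/2$ under this further conditioning, (15) holds and $\zeta_j^\parallel\le C-\hat j^{1/8}$ for all integers $j$.

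On this event the parallel component of $G_j$ is at least $j$ once $j$ exceeds a constant. For such $j$,
$$|G_j|\le\frac{j\rho}n+\zeta^\parallel_j+\frac{(\zeta_j^\perp)^2}{2j}\le\mu j+C-\hat j^{1/8}+C(1+\hat j)^{0.1}\le b_j .$$
The remaining $j$ are covered by increasing $C_0$. This proves the claim.

It remains to pass from $G_n$ to an actual increment. Regard $R$ as a function of the radius, and put $\psi(a)=-R'(a)/a$. This function is smooth on $[0,1]$, and $\psi(0)=1$. For a fixed unit vector $\omega$, direct computation gives
$$\mathbb E[X(x,\omega)G_s]=\omega\int_0^s\psi(re^\ell)w(\ell)\,d\ell .$$
So, given the path $(G_s)_{s\le n}$, the variable $X(x,\omega)$ is Gaussian with mean $\omega\cdot\int_0^n\psi(re^s)\,dG_s$. We may take $\omega=G_n/|G_n|$, since this is determined by the path.

By integration by parts and $r\le e^{-n}$, this mean differs from $|G_n|$ by at most
$$Cr|G_n|+C\int_0^ne^{s-n}|G_n-G_s|\,ds .$$
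On the events in (14) and (15), we have $|G_n-G_s|\le Cn^{p/2}(1+n-s)$. So the difference is $O(n^{p/2})$. A Gaussian variable is at least its mean with probability at least $1/2$. Hence $\mathbb P(A_x)\ge ce^{-2n}$ for large $C_1$.

**Second moment.** For grid points $x\ne x'$, let $k\in\{0,\dots,n\}$ be the least integer with $e^{-k}\le|x-x'|$. Put $k=n$ if $x=x'$. For given $x$ and $k$, there are at most $Ce^{2(n-k)}$ choices of $x'$.

For $k<n$, the process $Z_i=G_{k+i}(x')-G_k(x')$ is independent of the whole path $G_\cdot(x)$, because the two use disjoint parts of the noise. On $A'_{x'}$ we have
$$|Z_i|\le b_{k+i}+b_k\ \text{ for }i<n-k,\qquad|Z_{n-k}|\ge m-b_k .$$
Let $q_k$ be the probability of this event, and put $q_n=1$. Then $\mathbb P(A_x\cap A_{x'})\le Ce^{-2n}q_k$. We claim that
$$\sum_{k=0}^ne^{2(n-k)}q_k\le C.\tag{16}$$

If $p=1$, use (9) with $V=n^2-k^2$ and $\mu=2/\sqrt n$. It gives
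$$e^{2(n-k)}q_k\le\exp\big(-2k(n-k)/n+2C_0(1+\hat k)^{0.55}\big).$$
Since $2k(n-k)/n\ge\hat k$, (16) follows.

If $p=0$, then $m-b_k=\mu(n-k)+z$ with $z=\frac12\hat k^{1/8}-C_0$. For $n/2<k<n$, (9) and (10) give $e^{2(n-k)}q_k\le C\hat k\,e^{-\mu z}$. For $k\le n/2$, Lemma 5 with $a=4k+2C_0$, together with (10), gives $e^{2(n-k)}q_k\le C(1+\hat k)^6e^{-\mu z}$. Again (16) follows.

Thus $\sum_x\mathbf 1_{A_x}$ has first moment at least $c$ and second moment at most $C$. By Cauchy–Schwarz, there is $c_*>0$ such that for all small $r$,
$$\mathbb P\Big(M_{[-1,2]^2}(Y,r)/r\ge m(L)-CL^{p/2}\Big)\ge c_* .\tag{17}$$

**From positive probability to high probability.** Fix $k$. The field $e^k(Y-Y_k)(e^{-k}\cdot)$ is constructed like $Y$, with weight $w(\ell+k)\ge w(\ell)$. It therefore has the law of $Y+Y'$, where $Y'$ is an independent centered Gaussian field. Since
$$2M(Y,r)\le M(Y+Y',r)+M(Y-Y',r)$$
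and $Y'$ is symmetric, this field satisfies (17) with $c_*/2$ in place of $c_*$.

The rectangle $Q$ contains $N_k$ squares of side $3e^{-k}$ at mutual distance at least $e^{-k}$, where $N_k\to\infty$. The restrictions of $Y-Y_k$ to these squares are independent. So for small $r$, with probability at least $1-(1-c_*/2)^{N_k}$,
$$M_Q(Y,r)/r\ge m(L-k)-CL^{p/2}-\sup_Q|\nabla Y_k| .$$
The last term is finite and does not depend on $r$, and $m(L-k)\ge m(L)-CkL^{p/2}$. Taking $k$ large proves the lower bound in (8), and hence Theorem 2. ∎
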